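# The Optimally Quantized AWGN Channel: Logarithmically Many Mass Points and a Symmetric Quantizer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the average power constrained Additive White Gaussian Noise (AWGN) channel with a $K$-bin output quantizer, when the input distribution and the thresholds are optimized together. It is known that $K+1$ input mass points suffice. We show that, at every fixed signal-to-noise ratio (SNR), the true number is exponentially smaller. It is asymptotic to $\log K/(\operatorname{artanh}\theta+\operatorname{artanh}\frac\theta3)$, where $\theta=(1+2\,\mathsf{SNR})^{-1/2}$, and the locations of the points follow the semicircle law. We then prove that the optimal input and quantizer are unique for all sufficiently large $K$. In particular they are symmetric, as Singh, Dabeer and Madhow conjectured.

## I. Introduction

A digital receiver sees the channel only through its analog-to-digital converter (ADC), whose power consumption rises quickly with its resolution [1]. It is therefore natural to ask which constellation and which converter, taken together, make the best use of a given number of bits.

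Singh, Dabeer and Madhow [2] posed this problem for the discrete-time AWGN channel. Extending an argument of Witsenhausen [3], they proved that $K+1$ mass points achieve capacity for any $K$-bin quantizer. They optimized the quantizer numerically and left two questions open. How many mass points are really needed? Is a symmetric quantizer optimal? A bound of $K$ points was announced in the conference version of [4], but is absent from the full version. Koch and Lapidoth [5] showed that for $K=2$ the symmetric quantizer is *not* optimal at low SNR.

We answer both questions for the jointly optimal input and quantizer, at every fixed SNR, when $K$ is large.

(a) The number $M$ of mass points is proportional to the number of ADC *bits* (Theorem 2):
$$M\sim\frac{\log K}{\operatorname{artanh}\theta+\operatorname{artanh}(\theta/3)},\qquad \theta=\frac1{\sqrt{1+2\,\mathsf{SNR}}}.$$
Asymptotically, this is $0.81$ points per bit at $0$ dB and $2.35$ at $10$ dB.

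(b) The optimal pair is unique, and hence symmetric (Theorem 3).

The closest earlier results concern unquantized channels. Wu and Verdú [6] used Hermite moments to show that Gauss quadrature constellations approach the AWGN capacity exponentially fast. This suggests that $O(\log K)$ points come close to capacity here, but it does not bound the support of an exact optimizer. Dytso *et al.* [7] bounded such a support, under a peak constraint, by counting zeros of the Karush-Kuhn-Tucker (KKT) function. The exact growth law for that problem was found recently [8]. We use both Hermite moments and zero counting. Our key step is to show that the KKT function grows in the complex plane, to exponential order, like one explicit Hermite function. This fixes the number of its zeros.

Section II gives the model. Section III locates the optimal thresholds. Sections IV and V prove (a) and (b), and Section VI concludes.

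## II. Channel Model

Let $Z=X+N$, where $N$ has the standard normal density $\varphi$ and $\mathbb E X^2\le P$. Thus $P>0$ is the SNR. A quantizer $\mathsf Q$ has thresholds $q_1<\dots<q_{K-1}$ and bins $B_i=(q_{i-1},q_i]$, with $q_0=-\infty$ and $q_K=\infty$. The output $Y$ is the index of the bin containing $Z$. Write $I(\nu,\mathsf Q)$ for $I(X;Y)$, in nats, when $X$ has law $\nu$, and let
$$C_K=\max_{\nu,\mathsf Q}I(\nu,\mathsf Q),\qquad C_\infty=\tfrac12\log(1+P).$$
The maximum exists. Indeed, $I$ is continuous on a compact set once coincident or infinite thresholds are allowed, and refining a degenerate quantizer loses nothing.

Throughout, $P$ is fixed, $K\to\infty$, and $(\mu,\mathsf Q)$ is any optimal pair. Put
$$S=1+P,\quad \tau=P/S,\quad \theta=(1+2P)^{-1/2},\quad L=\log K,\quad \zeta=\sqrt{6SL}.$$
The letters $c,C$ denote positive constants independent of $K$. We write $A\lessapprox A'$ if $A\le K^{o(1)}A'$, uniformly in the variables shown, and $A\approx A'$ if this holds in both directions.

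Let $\gamma=\mathcal N(0,P)$. Let $r$ and $G$ be the densities of $Z$ under $\mu$ and $\gamma$. Write $W_B(x)=\int_B\varphi(z-x)dz$, $W_i=W_{B_i}$ and $R_i=r(B_i)$. The KKT condition [2] provides $\lambda\ge0$ such that
$$w(x):=C_K+\lambda(x^2-P)-D(W(x)\|R)\ge0,\tag{1}$$
with equality on the support of $\mu$.

Define $Tf(x)=\int f(z)\varphi(z-x)dz$, let $\ell=\log(R_i/G(B_i))$ on $B_i$, and set
$$b_B(x)=\int_B\varphi(z-x)\log\frac{\varphi(z-x)\,G(B)}{W_B(x)\,G(z)}\,dz\ \ge0,\qquad b=\sum_i b_{B_i}.$$
Since $D(\mathcal N(x,1)\|G)=C_\infty+(x^2-P)/(2S)$, the chain rule gives $b(x)\le C(1+x^2)$ and
$$w=b+g,\qquad g=T\Big[\ell+C_K-C_\infty+\big(\lambda-\tfrac1{2S}\big)(z^2-S)\Big].\tag{2}$$
The information lost in a set $B$ is $\Lambda_\nu(B)=\mathsf P(Z\in B)\,I(X;Z\mid Z\in B)$. The chain rule also gives
$$C_\infty-C_K\ge D(r\|G)+\sum_i\Lambda_\mu(B_i),\qquad C_\infty-I(\gamma,\mathsf Q)=\sum_i\Lambda_\gamma(B_i),\tag{3}$$
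where the second relation holds for every quantizer.

## III. Structure of the Optimal Quantizer

### A. The Loss in a Bin

If the log-ratio of two densities has oscillation $o$, their divergence is at most $o^2/8$. Bound mutual information by an average divergence from a fixed reference law. For an interval $B$ of length $\delta$, this yields
$$\Lambda_\nu(B)\le\tfrac{\delta^2}8\,\mathbb E[X^2;Z\in B],\qquad \Lambda_\gamma(B)\le\tfrac\tau2\,G(B)\operatorname{Var}(Z\mid Z\in B).\tag{4}$$
The first reference law is $\varphi$ conditioned on $B$. The second is $\mathcal N(\tau\mathbb E[Z\mid Z\in B],\tau)$, compared with the posterior $\mathcal N(\tau Z,\tau)$.

The least mean squared error of a $K$-level quantizer for $G$ is asymptotic to $\frac{\sqrt3\pi}2SK^{-2}$ [9]. Hence
$$D(r\|G)\le C_\infty-C_K\le(1+o(1))\tfrac{\sqrt3\pi}4PK^{-2}.\tag{5}$$
Put $\Delta=\max\{D(r\|G),K^{-3}\}$.

**Lemma 1.** Let $B$ have length $\delta$ and center $z$, with $|z|\le2\zeta$.

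(a) For $j=0,1,2$, $\ \big|\int(x-\tau z)^j\varphi(z-x)\,d(\mu-\gamma)\big|\lessapprox\sqrt{\Delta G(z)}+\Delta$.

(b) If $\delta\le L^{-2}$, then for complex $|x|\le C\zeta$,
$$b_B(x)=\tfrac{\delta^3}{24}\varphi(z-x)\big[(x-\tau z)^2+O(\delta L^{3/2})\big].$$

(c) Fix $\kappa\in(0,1)$ and define $z_0>0$ by $e^{-z_0^2/2S}=K^\kappa\Delta$. If $B\subset[-z_0,z_0]$, $\delta\le K^{-\kappa/4}$ and $\nu\in\{\mu,\gamma\}$, then
$$\big|\Lambda_\nu(B)-\tfrac\tau{24}\delta^3G(z)\big|\lessapprox\delta^3G(z)\Big(\delta+\sqrt{\Delta/G(z)}\Big).$$

*Proof:* (a) Since $\int(\sqrt r-\sqrt G)^2\le\Delta$, every set $A$ satisfies
$$\int_A|r-G|\le2\sqrt{\Delta G(A)}+\Delta.\tag{6}$$
The Fourier transform of $r-G$ is bounded by $2e^{-\xi^2/2}$. Take a Schwartz function $k$ whose transform equals $1$ on $[-1,1]$, and let $\Omega=K^\kappa$. Convolution with $\Omega k(\Omega\,\cdot)$ reproduces $r-G$ and two derivatives up to an error smaller than any power of $K$. The part of this kernel outside $[-1,1]$ is equally negligible.

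Applying (6) to $[z-1,z+1]$ now bounds these derivatives by $K^{3\kappa+o(1)}(\sqrt{\Delta G(z)}+\Delta)$, with $\kappa$ arbitrary. The integrals in (a) are combinations of them with coefficients polynomial in $z$.

(b) Let $z+U$ have law $G$ conditioned on $B$, and put $h=(x-\tau z)U-\tau U^2/2$. Then
$$b_B(x)=\frac{G(B)}{G(z)}\varphi(z-x)\big(\mathbb E[he^h]-\mathbb E[e^h]\log\mathbb E[e^h]\big).$$
The last factor is $\frac12(\mathbb Eh^2-(\mathbb Eh)^2)+O(\max|h|^3)$. The variable $U$ is uniform up to a factor $1+O(\delta\sqrt L)$.

(c) We have $\Lambda_\mu(B)=\int b_B\,d\mu-r(B)D(r|_B\|G|_B)$, where the bars denote conditioning. By (a), $r/G=1+o(1)$ and $|(\log r/G)'|\lessapprox\sqrt{\Delta/G}$ on $B$. So the second term is $\lessapprox\delta^3\Delta$. For the first term, use (a), (b) and $\int(x-\tau z)^2\varphi(z-x)d\gamma=\tau G(z)$. For large $C$, the region $|x|>C\zeta$ contributes at most $\delta^3K^{-10}$, by the oscillation bound. The case $\nu=\gamma$ is the same. ∎

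### B. Location of the Thresholds

**Proposition 1.**

(a) $\Delta\approx K^{-3}$.

(b) $-q_1\sim q_{K-1}\sim\zeta$, and $q_{i+1}-q_{i-1}\approx K^{-1}e^{q_i^2/6S}$ for $2\le i\le K-2$. In particular, all finite bins have length $o(\sqrt L)$.

(c) For large $K$, $\mathbb EX^2=P$, $\ \ell\ge-CL$, and $\mu$ is supported in $[-C\zeta,C\zeta]$.

*Proof:* *Step 1: deletion is cheap.* For $\nu\in\{\mu,\gamma\}$, three thresholds can be deleted from any quantizer with at least $K$ bins at a cost of at most $CLK^{-3}$. To see this, group consecutive bins in fours.

If a third of the groups lie in $[-\zeta,\zeta]$, one of them has length $O(\zeta/K)$ and $\mathbb E[X^2;Z\in B]=O(1/K)$, and (4) applies. Otherwise a third lie outside $[-\zeta,\zeta]$. By (5) and (6), one of these has probability $O(K^{-3})$.

*Step 2: no wide bins.* Take $\kappa,z_0$ as in Lemma 1(c), and let $\delta=K^{-1}(C'L/G(z))^{1/3}$. Suppose $[z-\delta,z+\delta]\subset[-z_0,z_0]$ contains no threshold. Delete three thresholds as in Step 1, and insert $z-\delta$, $z+\delta$ and $z$. By Lemma 1(c), the last insertion gains $(\tau/4+o(1))C'LK^{-3}$. For large $C'$ this contradicts optimality.

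Thus the bins meeting $[-z_0+1,z_0-1]$, which we call central, have lengths $\lessapprox K^{-1}e^{z^2/6S}$. Lemma 1(c) applies to them.

*Step 3: proof of (a).* For each integer $j\in[z_0-2,\zeta]$, refine $\mathsf Q$ by cutting $\pm[j,j+1]$ into $\lceil Ke^{-j^2/6S}\rceil$ equal parts. This adds $\lessapprox Ke^{-z_0^2/6S}$ thresholds. By (4), the loss for $\gamma$ outside the central bins is now $\lessapprox K^{-2}e^{-z_0^2/6S}$. Returning to at most $K$ bins by Step 1 has a cost of the same order. This pair cannot beat $C_K$, so (3) and Lemma 1(c) give
$$D(r\|G)\lessapprox\sum_{\rm central}\big(\delta_i^3\sqrt{\Delta G(z_i)}+\delta_i^4G(z_i)\big)+K^{-2}e^{-z_0^2/6S}\lessapprox K^{-2+\kappa/3}\Delta^{1/3}.$$
Here and below, $\delta_i$ and $z_i$ are the length and center of $B_i$. Since $\kappa$ is arbitrary, (a) follows. Step 2 therefore covers $|z|\le(1-\kappa)\zeta$ for every fixed $\kappa$.

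*Step 4: every threshold is worth at least $cK^{-3}$.* After deleting any one threshold, all bins meeting $[-1,1]$ are still shorter than $K^{-1/2}$. One of them is longer than $1/K$, and bisecting it gains $cK^{-3}$. The deletion must have cost at least as much.

*Step 5: no distant thresholds.* Integrate (1) against $\mathcal N(0,P')$. By (4) and Step 2, $C_K+\lambda(P'-P)\ge\frac12\log(1+P')-o(1)$. Letting $P'\downarrow P$ gives $\lambda\ge1/(2S)-o(1)$. Then $\int w\,d\mu=0$ gives $\mathbb EX^2=P$.

If $x$ is a support point in a unit interval $A$, convexity and data processing give $D(W(x)\|R)\le\frac12-\log\mu(A)$. Hence $\mu(A)\le e^{1/2-\lambda(x^2-P)}$, and $\mathsf P(X>(1+\kappa)\zeta)\le K^{-3-\kappa}$. Also, by (6) and (a),
$$\mathsf P\big(Z>(1+2\kappa)\zeta,\ X\le(1+\kappa)\zeta\big)\le e^{-\kappa^2\zeta^2/2}\,\mathsf P\big(Z>(1+\kappa)\zeta\big)\le K^{-3-c}.$$
So if $q_{K-1}>(1+2\kappa)\zeta$, deleting it costs at most $R_K\log(e/R_K)=o(K^{-3})$, contrary to Step 4. The same argument applies to $q_1$.

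*Step 6.* The upper bound on $\delta=q_{i+1}-q_{i-1}$ follows from Step 2 when $|q_i|\le(1-\kappa)\zeta$. Otherwise $\delta\le3\zeta$ gives it within a factor $K^{2\kappa}$. For the lower bound we may assume $\delta\le1$. Then Step 4, (4) and Lemma 1(a) give $K^{-3}\lessapprox\delta^3G(q_i)$.

Finally, the power constraint gives $r\ge e^{-CL}$ on $[-2\zeta,2\zeta]$. Hence $\ell\ge-CL$ and $D(W(x)\|R)\le CL$ for all $x$. Now (1) bounds the support. ∎

**Theorem 1.** $C_\infty-C_K\sim\frac{\sqrt3\pi}{4}PK^{-2}$.

*Proof:* For fixed $A$, (3), Lemma 1(c) and Hölder's inequality give $C_\infty-C_K\ge(\frac\tau{24}-o(1))K^{-2}\big(\int_{-A}^AG^{1/3}\big)^3$. As $A\to\infty$, this matches (5). ∎

## IV. Logarithmically Many Points Achieve Capacity

We first diagonalize $T$ in a Hermite basis and estimate $b$. We then bound $M$ from below, confine the support of $\mu$, and count the zeros of $w$. The following constants are used:
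$$a=\operatorname{artanh}\theta,\quad a'=\operatorname{artanh}\tfrac\theta3,\quad p=\frac\tau\theta,\quad m_*=\frac L{a+a'},\quad \varepsilon=e^{-2m_*a}.$$
Since $a>3a'$,
$$K^{-2}\le\varepsilon\le K^{-3/2-c}.\tag{7}$$

### A. A Hermite Basis

Let $h_k$ be the orthonormal polynomials for $\varphi$. We use three classical facts [10], [11]. Cramér's inequality states that $|h_k(u)|\le Ce^{u^2/4}$ for real $u$. Mehler's formula implies, for $0<\alpha<1$,
$$|h_k(u+iv)|\le\alpha^{-1/4}\exp\big\{k\operatorname{artanh}\alpha+\tfrac{1-\alpha}4(u^2+v^2/\alpha)\big\}.\tag{8}$$
By the Plancherel-Rotach asymptotics, (8) is attained within a factor $e^{o(k)}$ on the ellipse $u^2+v^2/\alpha^2=4k/(1-\alpha^2)$, locally uniformly in $\alpha$. The zeros of $h_k$ lie in $[-2\sqrt k,2\sqrt k]$ and asymptotically follow the semicircle law there.

Put $\chi(x)=e^{x^2/2P-x^2/2p}$, and let $\mathcal P_n$ consist of $\chi$ times the polynomials of degree at most $n$. For $m$ of order $L$, define
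$$e_k(x)=\chi(x)h_k(x\sqrt{2/p}),\qquad \Pi_m(x)=\chi(x)h_m(x/\sqrt p)^2,$$
$$\Phi_\alpha(x+iy)=\frac{x^2-y^2}{2P}+\frac{y^2/\alpha-\alpha x^2}{2p},\qquad V_m=\inf_{0<\alpha<1}\big(2m\operatorname{artanh}\alpha+\Phi_\alpha\big).$$
The infimum is attained at $\alpha$ on the ellipse
$$\Gamma_\alpha=\{x+iy:\ x^2+y^2/\alpha^2=4pm/(1-\alpha^2)\}.$$
These ellipses are confocal and grow with $\alpha$. We call their real points *tips*. The facts above give
$$|e_k|\le\alpha^{-1/4}e^{k\operatorname{artanh}\alpha+\Phi_\alpha},\qquad |\Pi_m|\lessapprox e^{V_m}\ \text{ for }|x+iy|\le C\zeta,\qquad|\Pi_m|\approx e^{V_m}\ \text{ on }\Gamma_\alpha.\tag{9}$$
Up to a harmonic function, $V_m$ is $2m\int\log|\cdot-t|\,d\sigma(t)$, where $\sigma$ is the semicircle law on $[-2\sqrt{pm},2\sqrt{pm}]$. For real $x$ at or beyond the tips of $\Gamma_\alpha$,
$$2m\operatorname{artanh}\alpha+\Phi_\alpha(x)-\frac{x^2}{2P}=2m\operatorname{artanh}\alpha-\frac{\alpha x^2}{2p}\le-c_\alpha x^2,\tag{10}$$
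because $\operatorname{artanh}\alpha<\alpha/(1-\alpha^2)$.

The $e_k$ are orthogonal for the weight $e^{-x^2/P}$. Write $\langle f\rangle_k=c\int fe_ke^{-x^2/P}dx$, normalized so that $\langle e_k\rangle_k=1$. Cramér's inequality gives
$$|\langle f\rangle_k|\le C\int|f|\,d\gamma.\tag{11}$$
For $\psi\in L^2(G)$, put $\|T\psi\|^2=\int|\psi|^2G$.

**Lemma 2.**

(a) $\|T\psi\|^2=c\iint|T\psi|^2e^{-2\Phi_\theta}dx\,dy$.

(b) The functions $\psi_k(z)=c\,h_k(u)e^{-(1-\theta)u^2/4}$, with $u=z/\sqrt{S\theta}$, form an orthonormal basis of $L^2(G)$. They satisfy
$$T\psi_k=c\,e^{-ka}e_k,\qquad \langle T\psi\rangle_k=c\,e^{-ka}\int\psi\psi_kG.$$

(c) If $F\in\mathcal P_{2m}$, then $\|F\|\le Ce^{2ma}\int|F|d\gamma$. In particular $\|\Pi_m\|\le Ce^{2ma}$.

*Proof:* Note that $S=(1+\theta^2)/(2\theta^2)$ and $\tau=(1-\theta^2)/(1+\theta^2)$. Hence $2\Phi_\theta=\theta^2x^2+y^2$. For (a), apply Plancherel's theorem in $y$ and then integrate in $x$.

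For (b), $\psi_j\psi_kG$ is proportional to $h_jh_ke^{-u^2/2}$. To compute $T\psi_k$, apply
$$\mathbb E\,e^{t(x+N)-\varkappa(x+N)^2/2}=(1+\varkappa)^{-1/2}\exp\frac{tx-\varkappa x^2/2+t^2/2}{1+\varkappa},\qquad\varkappa=\frac{\theta(1-\theta)}{1+\theta^2},$$
to the generating function $\sum_kh_k(u)t^k/\sqrt{k!}=e^{tu-t^2/2}$. The formula for $\langle T\psi\rangle_k$ follows by continuity. Part (c) follows from (b) and (11), since $\int\Pi_m\,d\gamma$ is a constant. ∎

### B. Interpolating the Quantization Loss

Define
$$s(z)=\min\{1,K^{-2}e^{z^2/3S}\},\qquad \bar b(x)=\max_zs(z)e^{-(z-x)^2/2}.$$
The maximizer is $z(x)=\min\{\frac{3S}{3S-2}x,\zeta\}$ for $0\le x\le\zeta$, and $z(x)=x$ for $x\ge\zeta$. Also $Ts\lessapprox\bar b$.

Let $\alpha_*=2\theta/(3-\theta^2)$. Then $\alpha_*<\theta$, $\ \operatorname{artanh}\alpha_*=a-a'$, and
$$e^{y^2/2}\,\bar b(x)\le K^{-2}e^{x^2/(3S-2)+y^2/2}\le K^{-2}e^{\Phi_{\alpha_*}(x+iy)}.\tag{12}$$
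The second inequality is an equality for $y=0$. The first is an equality on the rectangle
$$\mathcal D=\{|x|\le(1-\tfrac2{3S})\zeta,\ |y|\le\zeta\}.$$

Let $x_m$ be the positive tip of $\Gamma_{\alpha_*}$. Direct calculation gives
$$\Big(\frac{3S\,x_m}{3S-2}\Big)^2=\frac{8mS\theta}{1-\theta^2/9}=\zeta^2\cdot\frac m{m_*}\cdot\frac{4\theta/3}{(1-\theta^2/9)(a+a')}.\tag{13}$$
The last fraction is less than one, since $a+a'\ge\frac{4\theta}3(1+\frac{\theta^2}4)$. We always take $m/m_*$ close enough to $1$ that $\Gamma_{\alpha_*}$ lies inside $\mathcal D$, at distance at least $c\zeta$ from its boundary.

Let $\mathcal A$ be the class of $K$-dependent functions on $\mathbb R\cup\mathcal D$ that are analytic in $\mathcal D$ and satisfy
$$|f(x+iy)|\lessapprox e^{y^2/2}\bar b(x)\ \text{ on }\mathcal D,\qquad|f(x)|\lessapprox(1+x^2)\bar b(x)\ \text{ on }\mathbb R.$$

**Lemma 3.** $b\in\mathcal A$, and $b\gtrapprox\bar b$ on $\mathbb R$.

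*Proof:* Fix a small $\kappa$. Call a bin *inner* if it meets $[-(1-\kappa)\zeta,(1-\kappa)\zeta]$, and *outer* otherwise. Inner bins have $\delta_i^2\lessapprox s(z_i)$ and $\delta_i\le K^{-\kappa}$. Put
$$b^0(x)=\sum_{\rm inner}\tfrac{\delta_i^3}{24}\varphi(z_i-x)(x-\tau z_i)^2.$$
Then $b^0\in\mathcal A$.

Consider an outer bin $B=(q,q+\delta]$ with $q>0$ and $\delta\le\infty$. Write $W_B(x)=\varphi(\xi)k(\xi)$, where $\xi=q-x$ and $k(\xi)=\int_0^\delta e^{-\xi u-u^2/2}du$. Integration by parts gives $\xi k(\xi)=1-\mathbb Ee^{-\xi U}$, where $U$ is the minimum of $\delta$ and a standard Rayleigh variable. So for $\operatorname{Re}\xi\ge1$,
$$\operatorname{Re}\big(\xi k(\xi)\big)\ge c\min\{\delta,1\},\qquad|k(\xi)|\le C\min\{\delta,1\}.\tag{14}$$
Hence $\log k$ is analytic there. If also $|\xi|\le C\zeta$, then
$$|b_B(x+iy)|\le Ce^{y^2/2}\int_B\varphi(z-x)(L+z^2)dz.$$
Negative outer bins are treated in the same way. Together with Lemma 1(b), this gives, for $|x|\le(1-2\kappa)\zeta$ and $|y|\le\zeta$,
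$$|(b-b^0)(x+iy)|\lessapprox e^{y^2/2}\big[K^{-\kappa}\bar b(x)+K^{C\kappa}e^{-(\zeta-|x|)^2/2}\big],\tag{15}$$
with $C$ independent of $\kappa$. Note that $e^{-(\zeta-|x|)^2/2}\le\bar b(x)$. For larger real $|x|$, we have $b\le C(1+x^2)$ and $\bar b\ge K^{-8\kappa}$. As $\kappa$ is arbitrary, $b\in\mathcal A$.

By Proposition 1(b), for $|z|\le(1-2\kappa)\zeta$,
$$\sum_{|z_i-z|\le1}\delta_i^3\approx s(z).\tag{16}$$
For $0\le x\le(1+\kappa)\zeta$, choose such a $z$ within $O(1)$ of $\min\{z(x),(1-2\kappa)\zeta\}$ and at distance at least $2$ from $x/\tau$. Lemma 1(b) and (16) give $b(x)\gtrapprox K^{-C\kappa}\bar b(x)$. For $x>(1+\kappa)\zeta$, Pinsker's inequality gives $b_{B_K}(x)\ge c$. Negative $x$ are similar. ∎

**Lemma 4.** Fix $\alpha$. Let $\Pi$ be $\chi$ times a polynomial of degree $n$ with all zeros inside $\Gamma_{\alpha-1/L}$. Let $f$ be analytic on and inside $\Gamma_{\alpha+1/L}$, with $|f|\lessapprox\beta|\Pi|$ on $\Gamma_{\alpha\pm1/L}$. Then the interpolant $F\in\mathcal P_{n-1}$ of $f$ at the zeros of $\Pi$ satisfies
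$$|f\mathbf 1_{\rm in}-F|\lessapprox\beta|\Pi|\quad\text{on }\mathbb C,$$
where $\mathbf 1_{\rm in}$ is the indicator of the region enclosed by $\Gamma_\alpha$.

*Proof:* For either ellipse $\Gamma=\Gamma_{\alpha\pm1/L}$, Hermite's formula says that
$$\frac{\Pi(x)}{2\pi i}\oint_\Gamma\frac{f(\xi)\,d\xi}{\Pi(\xi)(\xi-x)}$$
equals $f(x)-F(x)$ inside $\Gamma$ and $-F(x)$ outside. Use the larger ellipse when $x$ is inside $\Gamma_\alpha$, and the smaller one otherwise. Then $|\xi-x|\ge c/\sqrt L$. ∎

By (9) and (12), Lemma 4 applies to every $f\in\mathcal A$, with $\alpha=\alpha_*$, $\Pi=\Pi_m$ and
$$\beta=\beta_m:=K^{-2}e^{-2m(a-a')}.$$
Inside $\Gamma_{\alpha_*}$, the middle term of (12) times $e^{-\Phi_\theta}$ is largest at the tips. There it is at most $e^{2ma}\beta_m$, since $V_m\le2ma+\Phi_\theta$. Lemma 2(a),(c) therefore give the first bound below, and (10) gives the second:
$$\|F\|\lessapprox e^{2ma}\beta_m,\qquad \int_{|x|>x_m}(1+x^2)\,\bar b\,d\gamma\le K^{-c}\beta_m.\tag{17}$$

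The next lemma compares a test function with what the quantizer can observe.

**Lemma 5.** Let $T\psi\in\mathcal P_n$ have norm one, with $n\le CL$. Let $\bar\psi$ be the $G$-average of $\psi$ on each bin. Then $|\psi|,|\bar\psi|\lessapprox e^{na}$ and $|\psi-\bar\psi|\lessapprox K^{-1/2}e^{z^2/3S}$.

*Proof:* Expand $\psi$ in the $\psi_k$. The first claim is (8) with $\alpha=\theta$. Cramér's inequality gives $|\psi|\lessapprox e^{z^2/4S}$. Since $h_k'=\sqrt k\,h_{k-1}$, the same bound holds for $\psi'$ on $[-2\zeta,2\zeta]$. On finite bins, Proposition 1(b) gives $|\psi-\bar\psi|\lessapprox K^{-1}e^{5z^2/12S}$. On infinite bins, $|\psi-\bar\psi|\lessapprox e^{z^2/4S}$. Both suffice, since $e^{\zeta^2/12S}=K^{1/2}$. ∎

### C. A Lower Bound on the Number of Points

Let $M\le\infty$ be the number of support points of $\mu$.

**Proposition 2.** $M\ge(1-o(1))m_*$. Moreover,
$$\int w\,d\gamma\lessapprox\varepsilon^2,\qquad \|T\ell\|+\big|\lambda-\tfrac1{2S}\big|+\|g\|\lessapprox\varepsilon,\qquad\Big|\int f\,d(\mu-\gamma)\Big|\lessapprox\varepsilon^2\ \ (f\in\mathcal A).\tag{18}$$

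*Proof:* Fix a small $\kappa$ and take $m=\lfloor(1-\kappa)m_*\rfloor$. By (7), $e^{2ma}\ge K^{3/2}$. Define
$$\eta=\sup\Big\{\Big|\int F\,d(\mu-\gamma)\Big|:F\in\mathcal P_{2m},\ \|F\|\le1\Big\},\qquad U=e^{2ma}\eta,\qquad\mathcal E=\beta_m(1+U).$$
Lemma 2(c) gives $\int\Pi_m\,d\mu\le C(1+U)$. So Lemma 4 and (17) give, for $f\in\mathcal A$,
$$\Big|\int f\,d(\mu-\gamma)-\int_{|x|>x_m}f\,d\mu\Big|\lessapprox\mathcal E.\tag{19}$$
Let $J=\sum_i(R_i-G(B_i))\log(R_i/G(B_i))\ge0$. Integrating (2) against $\gamma-\mu$ gives $J+\int w\,d\gamma=\int b\,d(\gamma-\mu)$. Thus (19) with $f=b$ reads
$$J+\int w\,d\gamma+\int_{|x|>x_m}b\,d\mu\lessapprox\mathcal E.\tag{20}$$
All three terms are nonnegative. Every $f\in\mathcal A$ satisfies $|f|\lessapprox b$ on the support of $\mu$. Hence (19) and (20) give $|\int f\,d(\mu-\gamma)|\lessapprox\mathcal E$.

Now let $T\psi\in\mathcal P_{2m}$ have norm one. Lemma 5 gives $|\psi-\bar\psi|\lessapprox e^{2ma}s$, so $e^{-2ma}T(\psi-\bar\psi)\in\mathcal A$. The Hellinger estimate used for (6) gives
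$$\Big|\int T\bar\psi\,d(\mu-\gamma)\Big|\le2\sqrt J+J\sup|\bar\psi|.$$
Consequently $\eta\lessapprox\sqrt{\mathcal E}+e^{2ma}\mathcal E$. Since $e^{4ma}\beta_m\le K^{-2\kappa}$, we obtain
$$U\lessapprox K^{-\kappa}\sqrt{1+U}+K^{-2\kappa}(1+U).$$
As $U$ is finite, it follows that $U\to0$.

Suppose $M\le m$. Then some nonzero $F\ge0$ in $\mathcal P_{2m}$ vanishes on the support of $\mu$. Lemma 2(c) gives $\int F\,d\gamma\le\eta\|F\|\le CU\int F\,d\gamma$, which is impossible.

Since $\beta_{m_*}=\varepsilon^2$, letting $\kappa\to0$ proves the bound on $M$, the first and last parts of (18), and $J\lessapprox\varepsilon^2$. As $\ell\ge-CL$, we have $\int\ell^2G\le CLJ$. Finally, integrate (2) against $\mathcal N(0,P\pm c)$ for a small fixed $c$. The contributions of $b$ and $C_K-C_\infty$ are $\lessapprox K^{-2}$, and that of $T\ell$ is $O(\|T\ell\|)$. Since $w\ge0$, this forces $|\lambda-\frac1{2S}|\lessapprox\varepsilon$. ∎

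### D. Confining the Support

From now on let $m=\lfloor m_*\rfloor$, $V=V_m$ and $x_*=x_m$.

**Proposition 3.** Inside $\Gamma_{\alpha_*}$, $\ |w|\lessapprox\varepsilon^2e^V$. Every support point of $\mu$ satisfies $|x|\le(1+o(1))x_*$.

*Proof:* Let $F$ be the interpolant of $b$, and put $H=F+g=w-(b-F)$. By Lemma 4, (17) and (18), $\|H\|\lessapprox\varepsilon$ and $\int|H|d\gamma\lessapprox\varepsilon^2$. Lemma 2(b) and (11) then give
$$|\langle H\rangle_k|\lessapprox\varepsilon^2\min\{1,e^{-(k-2m)a}\}.$$
Sum the series $H=\sum_k\langle H\rangle_ke_k$ using (9). For each fixed $\alpha<\theta$, we get $|H|\lessapprox\varepsilon^2e^{2m\operatorname{artanh}\alpha+\Phi_\alpha}$. Taking finer and finer finite sets of $\alpha$ gives $|H|\lessapprox\varepsilon^2e^V$ on and inside $\Gamma_\theta$. Together with Lemma 4, this proves the first claim.

Let $x^\theta>x_*$ be the positive tip of $\Gamma_\theta$. On $[x_*,x^\theta]$, we have $|g|\le|H|+|F|\lessapprox\bar g:=\varepsilon^2e^V$. On $[x^\theta,C\zeta]$, use $|T\ell|\le\|T\ell\|\big(\sum_iW_i^2/G(B_i)\big)^{1/2}$, together with (18) and Proposition 1(b). This gives
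$$|g(x)|\lessapprox\varepsilon\max_z\exp\Big\{\frac{\min(z^2,\zeta^2)}{4S}-\frac{(z-x)^2}2\Big\}.$$
Extend $\bar g$ continuously beyond $x^\theta$ by a multiple of this maximum. The maximum is at most $e^{\Phi_\theta(x)}$, so $|g|\lessapprox\bar g$ continues to hold.

We have $\bar b(x_*)\approx\bar g(x_*)$ and $x+(\log\bar b)'=z(x)$. There are two ranges.

- On $[x_*,x^\theta]$, $\ x+(\log\bar g)'=(x-\theta\sqrt{x^2-4pm})/\tau$. This decreases from the value $z(x_*)$.
- Beyond $x^\theta$, $\ x+(\log\bar g)'$ equals $\min\{\frac{2S}{2S-1}x,\zeta\}$ for $x\le\zeta$, and $x$ afterwards. This is at most $z(x)$.

Thus $\bar b/\bar g$ is nondecreasing, and for each fixed $\kappa>0$ it exceeds $K^{c}$ at $(1+\kappa)x_*$. By Lemma 3, $w=b+g>0$ on $[(1+\kappa)x_*,C\zeta]$. Negative $x$ are similar, and Proposition 1(c) excludes the rest. ∎

### E. Counting the Mass Points

We now show that the bound on $w$ in Proposition 3 is attained.

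**Lemma 6.** For small fixed $\kappa>0$, let $m'=\lfloor(1+\kappa)m_*\rfloor$ and $k=2m'$. Then $\langle w\rangle_k\gtrapprox K^{-2\kappa}\varepsilon^2$.

*Proof:* We have $\beta_{m'}\ge K^{-2\kappa}\varepsilon^2$ and $|\langle g\rangle_k|\lessapprox\varepsilon e^{-ka}\le K^{-c}\beta_{m'}$. So it suffices to show that $\langle b\rangle_k\gtrapprox\beta_{m'}$.

By (13), $z_*:=z(x_{m'})\le(1-c)\zeta$. Hence $e^{-(\zeta-|x|)^2/2}\le K^{-c}\bar b(x)$ for $|x|\le x_{m'}+1$. Define $b^0$ as in Lemma 3, with its parameter sufficiently small. Then (15) lets us apply Lemma 4 to $b-b^0$, with $\Pi_{m'}$ and $\beta=K^{-c}\beta_{m'}$. The interpolant has zero $k$th coefficient. So (11) and (17) give $|\langle b-b^0\rangle_k|\lessapprox K^{-c}\beta_{m'}$.

The operator $\partial_z^2+\tau$ multiplies $\varphi(z-x)/G(z)$ by $(x-\tau z)^2$. Hence Lemma 2(b) gives
$$\langle b^0\rangle_k=c\,e^{-ka}\sum_{\rm inner}\delta_i^3\,G(z_i)\,(\psi_k''+\tau\psi_k)(z_i).$$
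In the range of this sum,
$$sG\psi_k=cK^{-2}h_k(u)e^{-(1-\theta/3)u^2/4}.$$
By the sharpness of (8) for $\alpha=\theta/3$, this is $\approx K^{-2}e^{ka'}$ within $O(1)$ of $u^2=4k/(1-\theta^2/9)$. By (13), these points are $z=\pm z_*$.

Outside small fixed relative neighborhoods of $\pm z_*$, use (8) with $\alpha$ slightly above or below $\theta/3$. The terms there, including those with $\psi_k''$, total $\lessapprox K^{-2-c}e^{ka'}$.

Inside these neighborhoods every term is positive. Indeed, $k$ is even and $|u|>(2+c)\sqrt k$, so $\psi_k>0$ and $(\log\psi_k)''=O(1)$. The semicircle law gives $h_k'/h_k\sim(u-\sqrt{u^2-4k})/2$ for such $u>0$. Hence $(\log\psi_k)'(z_*)\sim z_*/(3S)$, and $\psi_k''/\psi_k\ge cL$ throughout the neighborhoods.

Now (16) gives $\langle b^0\rangle_k\gtrapprox e^{-ka}K^{-2}e^{ka'}=\beta_{m'}$. ∎

We use the following compactness theorem [12, Theorem 4.1.9]. Let $v_j$ be subharmonic on a domain and locally uniformly bounded above. Then either $v_j\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic $v$. Along that subsequence, $\limsup\max_A(v_j-f)\le\max_A(v-f)$ for compact $A$ and continuous $f$.

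**Theorem 2.** Fix $P>0$. The input of any optimal pair has
$$M=(1+o(1))\,\frac{\log K}{\operatorname{artanh}\theta+\operatorname{artanh}(\theta/3)}$$
mass points. After division by $\sqrt{pM}$, where $p=P\sqrt{1+2P}/(1+P)$, the empirical distribution of their locations converges to the density $\frac1{2\pi}\sqrt{4-t^2}$ on $[-2,2]$.

*Proof:* Rescale the plane by $\sqrt L$. Then $V/L$ converges to a function $\mathsf V$, and the interior of $\Gamma_{\alpha_*}$ converges to an open ellipse $\mathsf E$. The function $\mathsf V$ is harmonic off the focal segment $\mathsf I$. The functions
$$v_K(\xi)=L^{-1}\log\big|\varepsilon^{-2}w(\sqrt L\,\xi)\big|$$
are subharmonic and uniformly bounded above near the closure of $\mathsf E$. Let $v$ be a subsequential limit, possibly $-\infty$. Proposition 3 gives $v\le\mathsf V$ in $\mathsf E$. By the maximum principle, either $v=\mathsf V$ throughout $\mathsf E\setminus\mathsf I$, or $v<\mathsf V$ throughout it.

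Suppose the latter. Then $|w|\le K^{-c}\varepsilon^2e^V$ on a fixed rescaled annulus around $\Gamma_{\alpha_*/2}$. Take $m',k$ as in Lemma 6. For small $\kappa$, Lemma 4 applies to $w$ with $\Pi_{m'}$, $\alpha=\alpha_*/2$ and $\beta=K^{-c/2}\varepsilon^2$. By (11), $w\mathbf 1_{\rm in}$ contributes $\lessapprox K^{-c/2}\varepsilon^2$ to $\langle w\rangle_k$. By (9), (10) and $w\ge0$, the rest contributes at most $K^{-c'}\int w\,d\gamma\lessapprox K^{-c'}\varepsilon^2$. Neither $c$ nor $c'$ depends on $\kappa$, so this contradicts Lemma 6.

Hence $v=\mathsf V$ in $\mathsf E$. Taking Laplacians, $L^{-1}$ times the rescaled zero counting measure of $w$ converges to the Riesz measure of $v$. In $\mathsf E$, this measure is $2/(a+a')$ times the semicircle law on $\mathsf I$. It has no atom at a tip of $\mathsf E$, since $v$ would tend to $-\infty$ there. So $w$ has at most $(2+o(1))m_*$ real zeros in $|x|\le(1+o(1))x_*$, counted with multiplicity.

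All support points lie in this interval. Each is a zero of order at least two, because $w\ge0$. Therefore $M\le(1+o(1))m_*$, and Proposition 2 gives the reverse inequality. The support points thus account for all but $o(L)$ of these zeros, and they have the same limiting distribution. ∎

## V. A Symmetric Quantizer Is Optimal

Let $(\mu,\mathsf Q)$ and $(\mu',\mathsf Q')$ both be optimal. We measure their difference by $v_i=q_i'-q_i$, by $\|v\|=\max_i|v_i|$, and by
$$d=\sup\Big\{\Big|\int f\,d(\mu-\mu')\Big|:\ f\text{ analytic in }\mathcal D,\ |f(x+iy)|\le e^{y^2/2}\bar b(x)\Big\}.$$
Both inputs are supported inside $\mathcal D$, so $d$ is finite, and $d=0$ only if $\mu=\mu'$. We bound $\|v\|$ and $d$ in terms of each other. The bound on $\|v\|$ adapts the monotonicity idea behind uniqueness of mean-square quantizers for log-concave densities [13].

Put $D_i=q_{i+1}-q_{i-1}$ for $2\le i\le K-2$, and $D_1=D_{K-1}=1$. Counting thresholds with Proposition 1(b) gives $\min\{i,K-i\}\approx Ke^{-q_i^2/6S}$, with $i\approx K$ if $q_i\ge0$ and $K-i\approx K$ if $q_i\le0$. The same holds for $\mathsf Q'$, so $\|v\|=o(\sqrt L)$. Hence Proposition 1(b), and $D_i^2\approx s(q_i)$, hold all along the segment $\mathsf Q_u=\mathsf Q+uv$, $0\le u\le1$. Each $D_i$ varies on it by a factor $K^{o(1)}$.

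### A. The Condition on the Thresholds

Let $B$ be the interval with endpoints $q$ and $q+t$. For an input $\nu$ with output density $r_\nu$, define
$$\Psi_\nu(q,t)=\frac{r_\nu(q)}{G(q)}\,D\big(P_{X|Z=q}\,\|\,P_{X|Z\in B}\big).$$
Differentiation gives $\partial I/\partial q_i=G(q_i)E_i$, where
$$E_i(\nu,\mathsf Q)=\Psi_\nu(q_i,\delta_{i+1})-\Psi_\nu(q_i,-\delta_i).$$
So $E_i=0$ at an optimal pair. Below, $q$ is a threshold of some $\mathsf Q_u$, and $t$ lies between $0$ and the signed length of an adjacent finite bin. For an infinite bin, $t=\pm\infty$ and only derivatives in $q$ are taken.

**Lemma 7.**

(a) The derivatives of orders $0$ to $4$ of $\Psi_\gamma$, of $\Psi_\mu-\Psi_\gamma$ and of $\Psi_\mu-\Psi_{\mu'}$ are respectively $\lessapprox1$, $\ \lessapprox K^{-c}$ and $\lessapprox d/(s(q)G(q))$. Also $r_\mu(B),r_{\mu'}(B)\le2G(B)$.

(b) $\operatorname{sgn}(t)\,\partial_t\Psi_\gamma\gtrapprox|t|$ and $-\operatorname{sgn}(t)\,\partial_q\Psi_\gamma\gtrapprox\min\{|t|,1\}^3$.

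*Proof:* (a) Let $\rho(x)=\dfrac{W_B(x)\,G(q)}{G(B)\,\varphi(q-x)}$ and $[f]=G(q)^{-1}\int f(x)\varphi(q-x)\,d\nu$. Then
$$\Psi_\nu=[1]\log\big([\rho]/[1]\big)-[\log\rho].$$
We claim that $s(q)$ times each $(q,t)$-derivative of $\varphi(q-x)f(x)$, of order at most $4$, lies in $\mathcal A$ for $f=1,\rho,\log\rho$. For finite $t$,
$$\rho=\int_0^1e^{(x-q)tu-t^2u^2/2}du\Big/\int_0^1e^{-qtu/S-t^2u^2/2S}du.$$
Since $t=o(\sqrt L)$, the derivatives of $\rho$ are $\lessapprox1$ for $|x|\le C\zeta$, and $\rho\approx1$ for such real $x$. On $\mathcal D$, $|\rho|\approx1$ and $\log\rho$ is analytic with $|\log\rho|\lessapprox1$. This follows from $|t|\le K^{-c}$ when $|q|\le(1-\frac1{3S})\zeta$, and from (14) otherwise. Now use $s(q)\varphi(q-x)\le\bar b(x)$. For real $|x|>C\zeta$, the Gaussian factor dominates.

For infinite $t$, use (14) on $\mathcal D$. On $\mathbb R$, use $W_B\lessapprox Ts$ and the polynomial growth of the logarithm of Mills' ratio and its derivatives. This proves the claim.

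For $\nu=\gamma$, we have $[1]=[\rho]=1$, and the derivatives of $[\log\rho]$ are $\lessapprox1$. By (18), passing to $\mu$ or $\mu'$ changes the brackets and their derivatives by $\lessapprox\varepsilon^2/(sG)\lessapprox\varepsilon^2K^3\le K^{-c}$. Passing from $\mu$ to $\mu'$ changes them by $\lessapprox d/(sG)$. Finally, $[\rho]=r_\nu(B)/G(B)$.

(b) Let $\pi$ be the law of $U=\sqrt\tau\,|Z-q|$ given $Z\in B$. Then $\Psi_\gamma=-\mathbb E\log\mathcal M(N)$, where $\mathcal M(y)=\mathbb Ee^{yU-U^2/2}$. A variation $\dot\pi$ changes $\Psi_\gamma$ at the rate $\int k\,d\dot\pi$, with $k(u)=-\mathbb E[1/\mathcal M(N+u)]$.

The function $\mathcal M$ is increasing and at most $e^{y^2/2}$. Restricting to $0\le N\le1$ therefore gives
$$k'(u)\ge c\,e^{-(u+1)^2}\,\mathbb E[Ue^{-U^2/2}],\qquad u\ge0.$$
Put $\bar t=\min\{|t|,1\}$. The density of $U$ is $\approx1/\bar t$ on $[0,\sqrt\tau\,\bar t]$, and on its whole range when $t$ is finite. Hence $k'\gtrapprox\bar t$ on $[0,\sqrt\tau\,\bar t]$. It follows that
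$$-\operatorname{sgn}(t)\,\partial_q\Psi_\gamma=\frac{\operatorname{Cov}(U,k(U))}{S\sqrt\tau}\gtrapprox\bar t^{\,3},$$
$$\operatorname{sgn}(t)\,\partial_t\Psi_\gamma=\frac{G(q+t)}{G(B)}\,\mathbb E\big[k(\sqrt\tau|t|)-k(U)\big]\gtrapprox|t|.\qquad∎$$

Each $\Psi_\nu$ vanishes to second order at $t=0$. The coefficient of $t^2$ is $\tau/8$ for $\gamma$, and hence $\tau/8+o(1)$ for $\mu$. Thus $E_i=0$ and Taylor's theorem give $|\delta_{i+1}-\delta_i|\lessapprox D_i^2$ for $2\le i\le K-2$. This holds for $\mathsf Q'$ too, and by linearity for every $\mathsf Q_u$.

Consequently, if $e(q,t)$ vanishes to second order at $t=0$ and has derivatives $\lessapprox A$ up to order $3$, then on every $\mathsf Q_u$,
$$|e(q_i,\delta_{i+1})-e(q_i,-\delta_i)|\lessapprox AD_i^3.\tag{21}$$
For $i=1$ and $i=K-1$ this is immediate. In particular,
$$|E_i(\mu,\mathsf Q_u)-E_i(\mu',\mathsf Q_u)|\lessapprox\frac{D_i^3\,d}{s(q_i)G(q_i)}\lessapprox D_i^3K^3d.\tag{22}$$

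### B. Uniqueness

**Theorem 3.** For every $P>0$ there is a $K_0$ such that, for all $K\ge K_0$, exactly one pair $(\mu,\mathsf Q)$ achieves $C_K$. Both $\mu$ and $\mathsf Q$ are symmetric about the origin.

*Proof:* *Step 1: $\|v\|\lessapprox K^3d$.* Along the segment,
$$\frac{d}{du}E_i(\mu,\mathsf Q_u)=A_i^+(v_{i+1}-v_i)+A_i^-(v_{i-1}-v_i)-A_i^0v_i.$$
Here $A_i^\pm$ are the values of $\operatorname{sgn}(t)\partial_t\Psi_\mu$ for the two adjacent bins, with the term absent for an infinite bin. They are positive by Lemma 7. Also
$$A_i^0=\partial_q\Psi_\mu(q_i,-\delta_i)-\partial_q\Psi_\mu(q_i,\delta_{i+1})\gtrapprox D_i^3,$$
by Lemma 7(b) and (21) applied to $\partial_q(\Psi_\mu-\Psi_\gamma)$.

Choose $i$ with $|v_i|=\|v\|$. The three terms then have the same sign, so $|E_i(\mu,\mathsf Q')-E_i(\mu,\mathsf Q)|\gtrapprox D_i^3\|v\|$. But $E_i(\mu,\mathsf Q)=0=E_i(\mu',\mathsf Q')$, and (22) gives the claim.

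*Step 2.* Let $R'$ be the output law of $\mu'$ under $\mathsf Q$, and put $J'=D(R'\|R)$. Integrating (1) against $\mu'$ gives $J'\le I(\mu,\mathsf Q)-I(\mu',\mathsf Q)$. Add the nonnegative quantity $I(\mu',\mathsf Q')-I(\mu,\mathsf Q')$, and write the sum as an integral along the segment. By (22),
$$J'\lessapprox\|v\|\sum_i\frac{D_i^3\,d}{s(q_i)}\lessapprox\|v\|\,d\sum_iD_i\lessapprox K^3d^2.$$

*Step 3: $d\lessapprox\varepsilon(\sqrt{J'}+K^{3/2}d)$.* Let $\Pi$ be $\chi$ times a polynomial whose zeros are the mass points of $\mu$ and of $\mu'$, counted with multiplicity. By Theorem 2 and Proposition 3, there are $(2+o(1))m_*$ zeros. They lie in $|x|\le(1+o(1))x_*$ and have the same limiting distribution as the zeros of $\Pi_m$.

Comparing logarithmic potentials, we may therefore normalize $\Pi$ so that $|\Pi|\approx e^V$ near $\Gamma_{\alpha_*+\kappa}$ for each small fixed $\kappa$, and $|\Pi|\lessapprox e^V$ for $|x+iy|\le C\zeta$. Since $|\chi|e^{-\Phi_\theta}$ has Gaussian decay, the rest of the plane is negligible in Lemma 2(a). Thus $\|\Pi\|\lessapprox1/\varepsilon$.

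Let $f$ be as in the definition of $d$. Apply Lemma 4 with $\alpha=\alpha_*+\kappa$ and $\beta=K^{C\kappa}\varepsilon^2$, and argue as for (17). The interpolant $T\psi$ does not depend on $\kappa$, so $\|T\psi\|\lessapprox\varepsilon$. It agrees with $f$ on both supports. Hence
$$\int f\,d(\mu-\mu')=\sum_i\bar\psi|_{B_i}(R_i-R_i')+\int T(\psi-\bar\psi)\,d(\mu-\mu').$$
The first term has modulus $\lessapprox\varepsilon\sqrt{J'}$, by Cauchy-Schwarz and $R_i,R_i'\le2G(B_i)$. The second has modulus $\lessapprox\varepsilon K^{3/2}d$, by Lemma 5.

Steps 2 and 3 give $d\lessapprox\varepsilon K^{3/2}d$. By (7), $d=0$ for large $K$, and then $v=0$ by Step 1. The two sequences of optimal pairs were arbitrary, so uniqueness holds for all large $K$. The reflection of an optimal pair is optimal, which gives symmetry. ∎

## VI. Conclusions

At any fixed SNR, a sufficiently fine optimal ADC is symmetric. The constellation that goes with it grows only linearly in the number of ADC bits, with an explicit slope. Almost all of the converter's levels therefore supply soft information about a small constellation.

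These results are asymptotic in $K$, and we give no explicit value of $K_0$. By [5], symmetry cannot hold for all $K$ and all SNRs. It remains open to find the exact region in which it holds, and to count the mass points when the SNR grows with $K$. We have also not settled whether $K$ points suffice for every fixed, possibly suboptimal, quantizer.
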